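\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{Q}[thm]{Question}
\newtheorem{sit}[thm]{Situation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Wr}{\mathrm{Wr}}

\begin{document}

\title[A Riemann-Hurwitz-Pl\"ucker formula without finiteness]{A Riemann-Hurwitz-Pl\"ucker formula without finiteness hypotheses}
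\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H99, 14C20.}
\keywords{Inflection point, algebraic family of divisors, Wronskian, Pl\"ucker formula}

\begin{abstract}
Osserman and Zahariuc counted the inflection points of a curve relative to an algebraic family of divisors, assuming that there are only finitely many. We remove this assumption in every characteristic. The multiplicities in our formula are given by an explicit local expression, which contains both the Pl\"ucker weight and Hilbert's formula for the different, and we prove sharp lower bounds for them in terms of orders of contact. We also show that in characteristic $0$, if an $n$-dimensional family has $N$ members through $n$ general points, then no member has contact of order greater than $N+n-1$ at a general point of a nondegenerate curve. This is optimal for all $n$ and $N$.
\end{abstract}

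\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field, with no restriction on the characteristic unless one is stated.

Osserman and Zahariuc \cite{OZ} placed the Riemann-Hurwitz and Pl\"ucker formulas in a common framework, by measuring the inflection of a curve against an algebraic family of divisors. Their theorem requires the set of inflection points to be finite, which for a nonlinear family can fail even in characteristic $0$. Their multiplicities are degrees of localized Chern classes. They ask when finiteness holds, and whether the multiplicities can be made explicit \cite[Questions 6.2 and 6.10]{OZ}. Our purpose is to prove a formula which needs no finiteness and has explicit multiplicities, and to determine how badly finiteness can fail.

\begin{sit}\label{sit:basic}
Let $X$ be a smooth projective variety, $S$ a projective variety of dimension $n\ge 1$, and $\cD\subseteq X\times S$ a flat family of divisors. Let $N$ be the number of divisors of the family through $n$ general points, counted with multiplicity, and assume $N>0$. Let $\sH\in\operatorname{Pic}(X)$ be obtained by pushing the $(n+1)$-fold fiber power of $\cD$ over $S$ forward to $X^{n+1}$ and restricting its class to the small diagonal.

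Let $C$ be a smooth projective curve of genus $g$, and let $f:C\to X$ be \emph{nondegenerate}, meaning that no $\cD_z$ contains $f(C)$. We call the divisors $D_z=f^*\cD_z$ the \emph{members}.
\end{sit}

The case $N=0$ is of no interest, as all the terms below then vanish. Degenerate morphisms are treated in \S\ref{sec:degenerate}.

For $p\in C$, let $\nu(p)$ be the largest multiplicity of a member at $p$. Let $\nu$ be the value of $\nu(p)$ at a general point. A point $p$ is an \emph{inflection point} if $\nu(p)\ge n+1$. When there are finitely many such points, \cite[Theorem 1.3]{OZ} assigns to them positive integers $m_p^{\rm OZ}$ with
\begin{equation}\label{eq:OZ}
\sum_p m^{\rm OZ}_p\,p\sim f^*\sH+\binom{n+1}{2}N K_C .
\end{equation}
When $\nu>n$ every point is an inflection point, and \eqref{eq:OZ} does not apply. We will read off both the correct coefficient of $K_C$ and the multiplicities from the singularities of one divisor.

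\begin{defn}\label{def:theta}
Let $\cD_C\subseteq C\times S$ be the pullback of $\cD$. The \emph{incidence divisor} $\Theta$ on $C^{n+1}$ is the pushforward of the fundamental cycle of the $(n+1)$-fold fiber power of $\cD_C$ over $S$. Let $e$ be the multiplicity of $\Theta$ along the small diagonal $\Delta\cong C$.

For $p\in C$, let $w_0(p)$ be the multiplicity of $\Theta$ at $(p,\dots,p)$. Blow up this point, then the point over it on the strict transform of $\Delta$, and so on. Let $w_k(p)$ be the multiplicity of the strict transform of $\Theta$ at the point reached after $k$ blowups.
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
In Situation \ref{sit:basic}, we have $w_0(p)\ge w_1(p)\ge\dots\ge e$, and $w_k(p)>e$ for only finitely many pairs $(k,p)$. Set
\begin{equation}\label{eq:mp}
m_p=\sum_{k\ge0}\bigl(w_k(p)-e\bigr).
\end{equation}
There is a canonical morphism $\gamma$ from $C$ to a projective space such that
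\begin{equation}\label{eq:main}
\sum_{p\in C}m_p\,p+\gamma^*\sO(1)\sim f^*\sH+eK_C .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] for every $p$ we have $m_p\ge w_0(p)-e\ge \nu(p)-\nu$;
\item[(ii)] if there are finitely many inflection points, then $e=\binom{n+1}2N$, the morphism $\gamma$ is constant, and $m_p=m_p^{\rm OZ}$.
\end{enumerate}
\end{thm}

The morphism $\gamma$ is also constant when $n=1$ and when the family is a linear series, but Example \ref{ex:gamma} shows that it cannot be omitted in general. Proposition \ref{prop:count} computes the $w_k(p)$ directly from the positions of the points of the members near $p$. Together with \eqref{eq:mp}, this answers \cite[Question 6.10]{OZ}.

That question also suggests expressing $m_p$ through the multiplicities at $p$ which occur among the members. These do not determine $m_p$ (Example \ref{ex:conics}), but they give a lower bound. Let $d$ be the degree of the members, let $\Sigma\subseteq C^{(d)}$ be the variety of distinct members, and put $\Sigma_a(p)=\{D\in\Sigma: D\ge ap\}$. Let $\mathcal V_p$ be the set of subvarieties which are an irreducible component of some $\Sigma_a(p)$. For $V\in \mathcal V_p$, let $a(V)$ be the multiplicity at $p$ of a general member of $V$. Finally, for $0\le i\le n$ let $j_i(p)$ be the largest $a$ with $\dim\Sigma_a(p)\ge n-i$. For a linear series, the $j_i(p)$ form the usual vanishing sequence.

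\begin{thm}\label{thm:lower}
In Situation \ref{sit:basic}, for every $p\in C$ we have
$$w_0(p)-\binom{n+1}2N\ \ge\ \sum_{V\in\mathcal V_p}\bigl(a(V)-\codim_\Sigma V\bigr)\ \ge\ \sum_{i=0}^n\bigl(j_i(p)-i\bigr),$$
and all the summands are nonnegative. In particular, if there are finitely many inflection points, then $m_p$ is at least as large as both sums.
\end{thm}

For linear series in characteristic $0$, both sums equal $m_p$. By comparison, the lower bound in \cite[Corollary 4.11]{OZ} counts connected components, and does not involve the orders of contact.

The integers $e$ and $\nu$ depend on $f$. In characteristic $0$ they are nonetheless bounded in terms of $n$ and $N$ alone.

\begin{thm}\label{thm:generic}
In Situation \ref{sit:basic}, we have
$$\binom{n+1}2N+\nu-n\ \le\ e\ \le\ \frac{(n+1)N\nu}{2},$$
and at most $N+n$ of the binomial coefficients $\binom{\nu}{0},\dots,\binom{\nu}{\nu}$ are nonzero in $\kk$. In particular, if the characteristic is $0$ or greater than $d$, then
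$$\nu\le N+n-1 .$$
\end{thm}

The last bound is attained for all $n$ and $N$ (Example \ref{ex:cone}). Thus in characteristic $0$ the condition $N=1$ forces every nondegenerate $f$ to have finitely many inflection points, and no other condition on the pair $(n,N)$ does. This settles the numerical form of \cite[Question 6.2]{OZ}, although we do not classify all families with this finiteness property. Taking degrees in \eqref{eq:main}, and using Theorem \ref{thm:main}(i) and Theorem \ref{thm:generic}, we obtain an inequality with no unknown terms.

\begin{cor}
In Situation \ref{sit:basic}, in characteristic $0$, we have
$$\sum_{p\in C}\max\{0,\nu(p)-(N+n-1)\}\le \deg f^*\sH+(n+1)N(N+n-1)\max\{0,g-1\}.$$
\end{cor}

For linear series, failure of finiteness occurs only in positive characteristic. It is handled by the theory of order sequences, as developed by Laksov \cite{La} and St\"ohr and Voloch \cite{SV}. Their formula is a special case of \eqref{eq:main}, as we check in \S\ref{sec:special}. It relies on a Wronskian determinant, which is not available for a nonlinear family. Our substitute is the leading term of $\Theta$ along $\Delta$. Once this is defined, \eqref{eq:main} follows quickly, and most of the work goes into the inequalities. For these we study the points of the members in small nonarchimedean discs around $p$.

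\begin{rmk}
Several of our tools have precedents. The class of $\Theta$ already appears in \cite{OZ}. Multiplicity sequences along an arc, such as $(w_k(p))_k$, were studied by Lejeune-Jalabert \cite{LJ} and Hickel \cite{Hi} under the name of Nash multiplicity sequences, and \eqref{eq:mp} is a relative of Noether's formula for intersection numbers. The integer $w_0(p)$ plays the role of Mumford's Chow weight, and the blowup in \S\ref{sec:generic} is modeled on the one he uses to compute it \cite[\S2]{Mu}.
\end{rmk}

\subsection*{Conventions}
Varieties are integral. Since $\Theta$, $e$ and the $w_k(p)$ are additive over the components of the parameter space, nothing is lost by taking $S$ to be a variety. Points of a divisor and roots of a polynomial are always counted with multiplicity. For a field $F\supseteq\kk$, a point of $Z(F)$ is \emph{generic} if it lies over the generic point of the variety $Z$. A member over $F$ is a divisor $D_z$ with $z\in S(F)$.

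\section{Preliminaries}

We work in Situation \ref{sit:basic} until \S\ref{sec:degenerate}. Nondegeneracy says that $\cD_C$ is finite and flat of degree $d$ over $S$. Write $\sL=\sO(\cD_C)$, let $s$ be its canonical section, and let $\ell$ be the numerical class of $\sL|_{\{p\}\times S}$. By \cite[Lemma 3.7(i) and Proposition 3.5]{OZ}, the invariants of the family $\cD_C$ on $C$ are $N$ and $f^*\sH$, and they can be computed from powers of $c_1(\sL)$. We need the resulting identities
\begin{equation}\label{eq:basic}
\sO(\Theta)|_\Delta\cong f^*\sH,\qquad N=\ell^n .
\end{equation}

\begin{rmk}\label{rmk:reduce}
Since $N>0$, the map $S\to\Sigma$ is generically finite. Replacing $S$ by $\Sigma$ (and $X$ by $C$) leaves the set of members unchanged, and divides $\Theta$, $N$, $e$ and the $w_k(p)$ by the degree of this map. It therefore suffices to prove the inequalities of the introduction when $S=\Sigma$.
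\end{rmk}

We will often use the following fact, valid over any algebraically closed field.
\begin{itemize}
\item[$(*)$] A positive-dimensional closed subvariety of $C^{(b)}$ contains a divisor through any given point of $C$.
\end{itemize}
Indeed, the union of the supports of its divisors is closed and infinite.

For $a\ge0$, let $S_a\subseteq C^a\times S$ be the scheme of tuples $(x_1,\dots,x_a,z)$ with $x_1+\dots+x_a\le D_z$. Let $Y_a\subseteq C^a$ be its image. The scheme $S_{a+1}$ is the relative divisor $D_z-x_1-\dots-x_a$ in $C\times S_a$, so it is finite and flat of degree $d-a$ over $S_a$. Hence every component of $S_a$ has dimension $n$.

\begin{lem}\label{lem:product}
Let $F$ be algebraically closed and let $x'\in C^n(F)$ be generic. The members over $F$ through the $n$ points of $x'$ can be listed as $D_1,\dots,D_N$, each appearing at least once, in such a way that
$$\Theta|_{C_F\times\{x'\}}=D_1+\dots+D_N .$$
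\end{lem}

\begin{proof}
The $n$-fold fiber power of $\cD_C$ has dimension $n$, and its fiber $Z$ over $x'$ is a finite scheme of length $N$. The fiber of the $(n+1)$-fold power over $x'$ is $\cD_C\times_SZ$. Its cycle pushes forward to $\sum_{z\in Z}\operatorname{length}(\sO_{Z,z})D_z$, and pushforward commutes with the flat base change $\Spec F\to C^n$.
\end{proof}

Now fix $p\in C$ and a local parameter $t$ at $p$.

\begin{defn}
A \emph{test field} is an algebraically closed field $F\supseteq\kk$, complete for a real valuation $v$ which is trivial on $\kk$, together with an element $\tau$ with $v(\tau)=1$ and compatible powers $\tau^\lambda$ for $\lambda\in\mathbb Q$. The function $t$ identifies the points of $C(F)$ specializing to $p$ with the maximal ideal of the valuation ring $\sO_F$. Put $\rho(x)=v(t(x)-\tau)$ for these points, and $\rho(x)=0$ for all other points.

For rational $\lambda>0$, let $B_\lambda=\{x\in C(F):\rho(x)\ge\lambda\}$. For $x\in B_\lambda$, let $u(x)$ be the residue of $(t(x)-\tau)/\tau^\lambda$. Points $x_1,\dots,x_i\in B_\lambda$ are \emph{independent} if the $u(x_j)$ are algebraically independent over $\kk$. More generally, $(x_1,\dots,x_m)$ is \emph{$i$-generic} if $x_1,\dots,x_i\in B_\lambda$, and the residues $u(x_1),\dots,u(x_i)$ together with the reductions of $x_{i+1},\dots,x_m$ form a generic point of $\aff^i\times C^{m-i}$.
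\end{defn}

Note that $p\in B_1$. Tuples which are $i$-generic exist over suitable test fields, by adjoining elements with transcendental residues.

\begin{lem}\label{lem:gauss}
An $i$-generic tuple is a generic point of $C^m$. The valuation which it induces on $\kk(C^m)(\tau)$ depends only on $i$ and $\lambda$.
\end{lem}

\begin{proof}
Let $h\ne0$ be a polynomial in $\tau$ with coefficients in the local ring of $C^m$ along $\{p\}^i\times C^{m-i}$. Substituting $t(x_j)=\tau+y_j$ for $j\le i$ gives a nonzero element of $\kk(C^{m-i})[[\tau,y_1,\dots,y_i]]$. Give $\tau$ weight $1$ and each $y_j$ weight $\lambda$. By $i$-genericity, the terms of lowest weight do not cancel at our tuple. So the valuation of $h$ is this lowest weight.
\end{proof}

The next two lemmas produce members which contain independent points.

\begin{lem}\label{lem:move}
Let $Z$ be a variety of dimension $n$ and $h:Z\to C^a$ a morphism. Let $\zeta$ be the generic point of a component of $h^{-1}(p,\dots,p)$ of codimension $i$ in $Z$. Suppose that over some test field there is a point $\xi$ of $Z$ which specializes to $\zeta$ and has $h(\xi)\in B_\lambda^a$. Then there is such a point for which, in addition, $i$ of the residues $u(h_j(\xi))$ are algebraically independent over $\kk(\zeta)$.
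\end{lem}

\begin{proof}
Choose an affine neighborhood $\Spec R$ of $\zeta$ on which the functions $t_j=t\circ h_j$ are regular and cut out the closure of $\zeta$ set-theoretically. Write $\lambda=r/b$ with $r,b$ positive integers, and set
$$R'=R[\pi,u_1,\dots,u_a]\subseteq R[\pi,\pi^{-1}],\qquad u_j=(t_j-\pi^b)/\pi^r .$$
This is a finitely generated domain of dimension $n+1$. The point $\xi$ gives a homomorphism $R'\to\sO_F$ with $\pi\mapsto\tau^{1/b}$. The preimage of the maximal ideal contains a prime $\mathfrak p$ which is minimal over $\pi$.

Since $t_j\in\pi R'$ and $\xi$ specializes to $\zeta$, the prime $\mathfrak p$ lies over $\zeta$. By Krull's theorem, its residue field has transcendence degree $n$ over $\kk$, and hence $i$ over $\kk(\zeta)$. This field is generated over $\kk(\zeta)$ by the $u_j$. Choose a discrete valuation of the fraction field of $R'$ centered at $\mathfrak p$, scale it so that $\tau=\pi^b$ has value $1$, and pass to a completed algebraic closure. This gives the required point.
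\end{proof}

\begin{lem}\label{lem:max}
Assume $S=\Sigma$. Let $a$ be the largest number of points in $B_\lambda$ of any member over any test field. Then some member has $a$ points in $B_\lambda$ of which $n$ are independent.
\end{lem}

\begin{proof}
Take $x\in Y_a(F)\cap B_\lambda^a$. The fiber of $S_a\to C^a$ over $x$ is finite. Otherwise, $(*)$ applied to the residual divisors would give a member with $a+1$ points in $B_\lambda$. So $x$ lies on the image $Z$ of a component of $S_a$ with $\dim Z=n$. Apply Lemma \ref{lem:move} to $Z\subseteq C^a$ and $\zeta=(p,\dots,p)$, and lift the resulting point to $S_a$.
\end{proof}

Taking $\lambda=1$, we have $a=\nu(p)$: the inequality $a\le\nu(p)$ holds by specialization, and the reverse holds because $p\in B_1$. In particular $\nu\ge n$.

\section{The leading term of the incidence divisor}

In this section we prove all of Theorem \ref{thm:main} except the second inequality in (i).

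Let $U$ be the vector space spanned by the differences $u_i-u_j$ of variables $u_0,\dots,u_n$. The conormal bundle of $\Delta$ is $\omega_C\otimes U$, with $t_i-t_j$ corresponding to $dt\otimes(u_i-u_j)$. The canonical section of $\sO(\Theta)$ vanishes to order exactly $e$ along $\Delta$. By \eqref{eq:basic}, its leading term is a nonzero section
$$\Wr\in H^0\bigl(C,f^*\sH\otimes\omega_C^{\otimes e}\bigr)\otimes\Sym^eU .$$
We write $\ord_p\Wr$ for the least order of vanishing at $p$ of its coordinates.

To work locally, let $\theta\in\kk[[t_0,\dots,t_n]]$ be an equation of $\Theta$ at $(p,\dots,p)$, and expand
$$\theta(\tau+y_0,\dots,\tau+y_n)=\sum_{r,\alpha}c_{r,\alpha}\tau^ry^\alpha=\sum_b\theta_b(\tau,y),$$
where $\theta_b$ is homogeneous of degree $b$ in $y$. Then $\theta_b=0$ for $b<e$, and $\theta_e$ is a local expression for $\Wr$. For $\lambda\ge0$ define
$$\phi(\lambda)=\min\{r+\lambda|\alpha|:c_{r,\alpha}\ne0\}.$$
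This function is concave and piecewise linear, with finitely many pieces.

\begin{lem}\label{lem:phi}
We have $\phi(\lambda)=w_0(p)\lambda$ for $0\le \lambda\le1$, and $\phi(\lambda)=e\lambda+\ord_p\Wr$ for large $\lambda$. For all $k\ge0$ we have $w_k(p)=\phi(k+1)-\phi(k)$.
\end{lem}

\begin{proof}
Every monomial which occurs has $r+|\alpha|\ge w_0(p)$. Setting $\tau=0$ shows that equality holds for some monomial with $r=0$. This gives the first assertion, and the third for $k=0$. The second holds because $\theta_e$ is the first nonzero $\theta_b$.

Now use the coordinates $\tau'=t_0$ and $y_i'=t_i-t_0$ on $C^{n+1}$. For $\lambda\ge1$, the substitution $\tau'=\tau+y_0$, $y_i'=y_i-y_0$ preserves weighted orders, where the $\tau$'s have weight $1$ and the $y$'s have weight $\lambda$. So $\phi(\lambda)$ is also the weighted order of $\theta$ in the new coordinates. After $k\ge1$ blowups, coordinates at the point under consideration are $\tau'$ and the $y_i'/\tau'^k$. In these coordinates $\theta$ has order $\phi(k+1)$, and is divisible by exactly the power $\phi(k)$ of $\tau'$. The strict transform therefore has multiplicity $\phi(k+1)-\phi(k)$.
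\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
By Lemma \ref{lem:phi} and concavity, the $w_k(p)$ decrease to $e$, and
$$m_p=\sum_{k\ge0}(w_k(p)-e)=\ord_p\Wr .$$
In particular only finitely many terms are nonzero, and $m_p\ge w_0(p)-e$. After removing the common zeros of its coordinates, $\Wr$ embeds the dual of $f^*\sH\otimes\omega_C^{\otimes e}(-\sum m_pp)$ as a line subbundle of $\sO_C\otimes\Sym^eU$. This subbundle defines a morphism $\gamma$ to the projective space of lines in $\Sym^eU$, and it equals $\gamma^*\sO(-1)$.
\end{proof}

\begin{rmk}
If one wants a divisor rather than a class on the left of \eqref{eq:main}, one can take the zero divisor of the coefficient of the lexicographically first monomial occurring in $\Wr$. This is a canonical effective divisor in the class $f^*\sH+eK_C$. It contains $\sum m_pp$, with equality exactly when $\gamma$ is constant.
\end{rmk}

We next compare with \cite{OZ}. Let $W$ be the pushforward of $[S_{n+1}]$ to $C^{n+1}$, and let $\Delta_{ij}$ denote the large diagonals.

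\begin{prop}\label{prop:compare}
We have $\Theta=W+N\sum_{i<j}\Delta_{ij}$. If there are finitely many inflection points, then $\Delta\not\subseteq W$ and $W|_\Delta=\sum m_p^{\rm OZ}p$.
\end{prop}

\begin{proof}
Away from the large diagonals, $S_a$ is the $a$-fold fiber power of $\cD_C$. So $\Theta-W$ is supported on the $\Delta_{ij}$, and by symmetry it equals $c\sum\Delta_{ij}$ for some $c$. On the generic fiber of $C^{n+1}\to C^n$, the divisor $\Theta$ has degree $Nd$ and $W$ has degree $N(d-n)$. Hence $c=N$.

Consider the vector bundle of rank $n+1$ on $C^{n+1}\times S$ whose fiber at $(x,z)$ is $H^0(\sL_z|_{x_0+\dots+x_n})$. The section induced by $s$ has zero scheme $S_{n+1}$. It is a regular section, because $S_{n+1}$ is obtained by successively taking relative Cartier divisors. Its localized top Chern class is therefore $[S_{n+1}]$.

On $\Delta\times S$, this bundle and section restrict to the relative jet bundle and section used in \cite[\S4]{OZ}. There, $m_p^{\rm OZ}$ is defined as the degree of the part of the localized top Chern class lying over $p$. Localized top Chern classes commute with refined Gysin pullback \cite[Proposition 14.1]{Fu}, and so does proper pushforward \cite[Theorem 6.2]{Fu}. The set $\Delta\cap Y_{n+1}$ is the set of inflection points, and $W$ is supported on $Y_{n+1}$. When this set is finite, we thus obtain the equality of zero-cycles $W|_\Delta=\sum m_p^{\rm OZ}p$.
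\end{proof}

If $\omega$ is a local equation for $W$, it follows that in the finite case
$$\theta_e=\omega(\tau,\dots,\tau)\prod_{i<j}(y_i-y_j)^N$$
up to a unit. This proves Theorem \ref{thm:main}(ii).

\section{Multiplicities}

We begin by computing $\phi$, and with it $e$, the $w_k(p)$ and $m_p$, in terms of the members.

\begin{prop}\label{prop:count}
Let $\lambda>0$ be rational. For each $0\le i\le n$, choose an $i$-generic $n$-tuple, and let $D_{i1},\dots,D_{iN}$ be the members through it, listed as in Lemma \ref{lem:product}. Then
$$\phi(\lambda)=\sum_{i=0}^n\sum_{j=1}^N\sum_{x\in D_{ij}}\min\{\lambda,\rho(x)\}.$$
\end{prop}

\begin{proof}
For $0\le i\le n+1$, let $\phi_i$ be the valuation of a local equation of $\Theta$ at an $i$-generic $(n+1)$-tuple. It is well defined by Lemma \ref{lem:gauss}. It is unchanged by reordering the tuple, since $\Theta$ is symmetric. We have $\phi_0=0$ and $\phi_{n+1}=\phi(\lambda)$.

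Let $x'$ be the chosen $i$-generic $n$-tuple, and pull $\Theta$ back to $C_{\sO_F}\times\{x'\}$. The special fiber is integral, so a local equation of the pullback is a constant $c\in\sO_F$ times a function with nonzero reduction. The latter defines a flat divisor, which is the closure of $\sum_jD_{ij}$ by Lemma \ref{lem:product}.

Now evaluate at a point $x_0$ over a larger test field. If the reduction of $x_0$ is generic over the residue field of $F$, we get $\phi_i=v(c)$. If instead $x_0\in B_\lambda$ and $u(x_0)$ is transcendental over the residue field of $F$, then the closure of each point $x\in C(F)$ contributes $\min\{\lambda,\rho(x)\}$. Hence
$$\phi_{i+1}-\phi_i=\sum_{j=1}^N\sum_{x\in D_{ij}}\min\{\lambda,\rho(x)\},$$
and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $S=\Sigma$. As $\Sigma_a(p)$ is locally defined by $a$ equations, we have $a(V)\ge\codim V$ for $V\in\mathcal V_p$.

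Apply Proposition \ref{prop:count} with $\lambda=1$, so that the left side is $w_0(p)$. Each $D_{ij}$ has at least $i$ points in $B_1$, and so contributes at least $i$. These contributions total $\binom{n+1}2N$. We claim that for each $V\in\mathcal V_p$ of codimension $i$, some $D_{ij}$ specializes to the generic point $\eta$ of $V$ and has $a=a(V)$ points in $B_1$. Different $V$ then require different $D_{ij}$, and the first inequality follows.

The variety $V$ is a component of $\Sigma_a(p)$. So $\zeta=(p,\dots,p,\eta)$ is the generic point of a component of the fiber of $S_a\to C^a$ over $(p,\dots,p)$. Apply Lemma \ref{lem:move} to a component of $S_a$ containing $\zeta$, starting with the constant point $\xi=\zeta$. We get a member $D$ specializing to $\eta$, with $a$ points in $B_1$, such that $i$ of their residues are algebraically independent over $\kk(V)$.

Since $V\subseteq C^{(d)}$ has dimension $n-i$, some $n-i$ points of the reduction of $D$ form a generic point of $C^{n-i}$. They are algebraic over $\kk(V)$. Thus $D$ passes through an $i$-generic $n$-tuple, and the claim holds for this tuple.

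It then holds for every $i$-generic $n$-tuple. Indeed, the $D_{ij}$ and their points are defined over the algebraic closure of $\kk(C^n)(\tau)$. The valuation on $\kk(C^n)(\tau)$ does not depend on the tuple, by Lemma \ref{lem:gauss}, and all its extensions to the algebraic closure are conjugate.

For the second inequality, let $V$ be a component of $\Sigma_{j_i(p)}(p)$ of dimension at least $n-i$. The locus $V\cap\Sigma_{j_i(p)+1}(p)$ is locally defined in $V$ by one equation. If $\dim V>n-i$, it is nonempty by $(*)$, so it has dimension at least $n-i$. This contradicts the definition of $j_i(p)$. Hence $\codim V=i$, and $a(V)=j_i(p)$. The last assertion of the theorem follows from Theorem \ref{thm:main}(ii) and $m_p\ge w_0(p)-e$.
\end{proof}

It remains to compare $w_0(p)-e$ with $\nu(p)-\nu$. The former is the total decrease in the slope of $\phi$, and we will bound the decrease at each corner separately. For rational $\lambda>0$, set
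$$P_\lambda(u_0,\dots,u_n)=\sum_{r+\lambda|\alpha|=\phi(\lambda)}c_{r,\alpha}u^\alpha .$$
The degree of this polynomial is the slope of $\phi$ just to the left of $\lambda$. Its order at the origin is the slope just to the right. For a member $D$ over a test field, write
$$\overline D(u_0)=\prod_{x\in D\cap B_\lambda}(u_0-u(x)).$$

\begin{lem}\label{lem:factor}
Let $x_1,\dots,x_n\in B_\lambda$ be independent, and identify $u(x_i)$ with $u_i$. Let $D_1,\dots,D_N$ be the members through these points. Then
$$P_\lambda=Q(u_1,\dots,u_n)\prod_{j=1}^N\overline D_j(u_0),$$
where $Q$ is the leading coefficient of $P_\lambda$ as a polynomial in $u_0$.
\end{lem}

\begin{proof}
The series $\tau^{-\phi(\lambda)}\theta(\tau+\tau^\lambda u_0,t(x_1),\dots,t(x_n))$ has coefficients in $\sO_F$ tending to $0$, and its reduction is $P_\lambda\ne0$. By Lemma \ref{lem:product}, its zeros in $\sO_F$ correspond to the points of $\sum D_j$ in $B_\lambda$. Now apply Weierstrass preparation.
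\end{proof}

We will use Rees's valuation theorem in the following form \cite[Chapter 10]{HS}. Let $J$ be an ideal primary to the maximal ideal of a reduced Noetherian local ring $A$ of positive dimension. Then there are finitely many discrete valuations $v_1,\dots,v_m$, defined on components of $A$ and centered at the maximal ideal, such that for every $b\ge1$ an element $h$ is integral over $J^b$ if and only if $v_l(h)\ge b\,v_l(J)$ for all $l$.

\begin{lem}\label{lem:rees}
Let $\nu<a\le\nu(p)$. There is a largest rational number $\lambda_a>0$ such that some member over some test field has $a$ points in $B_{\lambda_a}$. Moreover, there is a polynomial $h$ over $\kk$ with zero constant term such that
$$1+h(u(x_1),\dots,u(x_a))=0$$
whenever $x_1,\dots,x_a\in B_{\lambda_a}$ and $x_1+\dots+x_a$ is contained in a member.
\end{lem}

\begin{proof}
Give $Y_a$ its reduced structure. Let $A$ be the local ring of $\aff^1\times Y_a$ at $(0;p,\dots,p)$, with $\tau$ the coordinate on $\aff^1$. Since $a>\nu$, the diagonal of $C^a$ meets $Y_a$ in a finite set. So $J=(t_1-\tau,\dots,t_a-\tau)$ is primary to the maximal ideal.

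With the $v_l$ as above, put $\lambda_a=\max_l v_l(J)/v_l(\tau)$, and write $\lambda_a=r/b$. A valuation attaining the maximum gives a point of $Y_a$ in $B_{\lambda_a}^a$. Also $\tau^r$ is integral over $J^b$, say
$$\tau^{rM}+\alpha_1\tau^{r(M-1)}+\dots+\alpha_M=0,\qquad \alpha_i\in J^{bi}.$$
Evaluate this at a point of $Y_a$ in $B^a_{\lambda_a}$, divide by $\tau^{rM}$, and reduce. The term involving $\alpha_i$ becomes a fixed form of degree $bi$ over $\kk$ in the $u(x_j)$. This gives the stated relation. In particular the $u(x_j)$ cannot all vanish, so the $x_j$ cannot all lie in a smaller disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume $S=\Sigma$. The $\lambda_a$ are nonincreasing in $a$. Let $\lambda$ be one of their values, taken exactly for $a'<a\le a''$. It is enough to show that
\begin{equation}\label{eq:drop}
\deg P_\lambda-\ord P_\lambda\ge a''-a',
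\end{equation}
where $\ord$ is the order at the origin. Indeed, summing over the distinct values $\lambda$, the right sides add up to $\nu(p)-\nu$. By Lemma \ref{lem:phi}, the left sides add up to at most $w_0(p)-e$.

The largest number of points of a member in $B_\lambda$ is $a''$. By Lemma \ref{lem:max}, we can apply Lemma \ref{lem:factor} with $\deg\overline D_1=a''$. Writing $a_j=\deg\overline D_j$, we get
$$\deg P_\lambda\ge\deg Q+a''+\sum_{j\ge2}a_j .$$

The roots of the $\overline D_j$ are algebraic over $\kk(u_1,\dots,u_n)$. Extend the valuation $\ord$ from this field to its algebraic closure. Extend it further to polynomials in $u_0$ by the Gauss rule, with $\ord u_0=1$. On $\kk[u_0,\dots,u_n]$ this is still the order at the origin. Therefore
$$\ord P_\lambda=\ord Q+\sum_\beta\min\{1,\ord\beta\},$$
where $\beta$ runs over the roots of all the $\overline D_j$.

By Lemma \ref{lem:rees} for $a=a'+1$, any $a'+1$ roots of $\overline D_1$ satisfy a relation $1+h=0$ with $h(0)=0$. So they cannot all have positive order. The roots of $\overline D_1$ thus contribute at most $a'$ to the sum, and
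$$\ord P_\lambda\le\deg Q+a'+\sum_{j\ge2}a_j .$$
This proves \eqref{eq:drop}, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Contact at a general point}\label{sec:generic}

In this section we prove Theorem \ref{thm:generic}. The idea is to magnify a neighborhood of a general point. In the limit, the family becomes a translation-invariant variety of polynomials of degree at most $N$.

Assume $S=\Sigma$, fix $p$ with $m_p=0$, and take $\lambda=1$. By Theorem \ref{thm:main}, we have $w_0(p)=e$ and $\nu(p)=\nu$. Since $\phi(1)=e$, the polynomial $P=P_1$ equals $\theta_e(0,u)$. So it is a nonzero form of degree $e$ in the differences $u_i-u_j$.

\begin{lem}\label{lem:ebounds}
We have $\binom{n+1}2N+\nu-n\le e\le(n+1)N\nu/2$.
\end{lem}

\begin{proof}
The lower bound follows from Theorem \ref{thm:lower}, because $j_n(p)=\nu$.

No member has more than $\nu$ points in $B_1$. By Lemma \ref{lem:factor} and symmetry, $P$ has degree at most $N\nu$ in each variable. It thus defines a section of $\sO(N\nu,\dots,N\nu)$ on $(\PP^1)^{n+1}$, vanishing to order exactly $e$ along the small diagonal. Its leading term there is a nonzero section of $\sO_{\PP^1}((n+1)N\nu-2e)\otimes\Sym^eU$. This gives the upper bound.
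\end{proof}

By Lemma \ref{lem:max}, choose a member $D=D_z$ with $\nu$ points in $B_1$, of which $n$ are independent. Let $\beta_1,\dots,\beta_\nu$ be the roots of $\overline D$. By Lemma \ref{lem:factor}, they generate a field of transcendence degree exactly $n$ over $\kk$. Let $\PP^\nu$ be the projective space of polynomials of degree at most $\nu$ in one variable $u$. Let $T\subseteq\PP^\nu$ be the subvariety over $\kk$ with generic point $\overline D$, so that $\dim T=n$.

\begin{lem}\label{lem:invariant}
The variety $T$ is invariant under the translations $u\mapsto u-c$.
\end{lem}

\begin{proof}
Let $c$ be transcendental over $\kk(\beta_1,\dots,\beta_\nu)$, and let $T'$ be the variety with generic point $\overline D(u-c)$. It contains all the translates of $T$, so it suffices to show that $\dim T'\le n$.

Suppose not. After renumbering, $\beta_1+c,\dots,\beta_{n+1}+c$ are algebraically independent. Then some $n$ of $\beta_1,\dots,\beta_{n+1}$ are algebraically independent. Apply Lemma \ref{lem:factor} to the corresponding $n$ points of $D$. Since $D$ is one of the members through them, and since $\Theta$ is symmetric, we get $P(\beta_1,\dots,\beta_{n+1})=0$. But $P$ depends only on differences, so $P(\beta_1+c,\dots,\beta_{n+1}+c)=0$. This is a contradiction.
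\end{proof}

\begin{lem}\label{lem:degree}
We have $\deg T\le N$.
\end{lem}

\begin{proof}
Locally on $S$, trivialize $\sL$ on the formal neighborhood of $\{p\}\times S$, and write $s=\sum a_it^i$ with $a_i\in\sO_S$. On $\aff^1\times S$, with coordinate $\tau$ on $\aff^1$, let $I$ be the ideal generated by the $\tau^ia_i$. The functions $a_0,\dots,a_\nu$ have no common zero. Hence $\tau^\nu\in I$, and $\tau^ia_i\in\tau I$ for $i>\nu$.

Multiplying the trivialization by a unit $\sum\epsilon_jt^j$ replaces $\tau^ia_i$ by an element congruent to $\epsilon_0\tau^ia_i$ modulo $\tau I$. So $I$ is globally defined. Let $\mathcal X$ be the blowup of $I$, let $\mathcal X_0$ be its fiber over $\tau=0$, and let $\mathscr M$ be the tensor product of $I\sO_{\mathcal X}$ with the pullback of $\sL|_{\{p\}\times S}$. The transformation rule shows that the $\tau^ia_i$, for $0\le i\le\nu$, glue to global sections of $\mathscr M|_{\mathcal X_0}$. They generate it, and so define a morphism
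$$\psi=\Bigl[\sum_{i=0}^\nu\tau^ia_i\,(1+u)^i\Bigr]:\mathcal X_0\to\PP^\nu,\qquad \psi^*\sO(1)=\mathscr M|_{\mathcal X_0}.$$
The variety $\mathcal X$ is flat and projective over $\aff^1$. Its other fibers are copies of $S$, on which $\mathscr M$ has class $\ell$. By \eqref{eq:basic}, the effective $n$-cycle $\psi_*[\mathcal X_0]$ has degree $\ell^n=N$.

The $\sO_F$-point $(\tau,z)$ of $\aff^1\times S$ lifts to $\mathcal X$. The morphism $\psi$ sends its reduction to the reduction of a suitable scalar multiple of the series $s(\tau+\tau u,z)$. By Weierstrass preparation, this is the point $\overline D$. So $T\subseteq\psi(\mathcal X_0)$. As $\dim T=n$, the variety $T$ occurs in the cycle $\psi_*[\mathcal X_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The bounds on $e$ are Lemma \ref{lem:ebounds}. Let $E\subseteq\kk[u]$ be the vector space spanned by the polynomials in $T$. The degree of a projective variety exceeds its codimension in its linear span. So Lemma \ref{lem:degree} gives $\dim E\le N+n$.

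By Lemma \ref{lem:invariant}, $E$ is invariant under translations, and hence under all Hasse derivatives. It contains a polynomial of degree exactly $\nu$. The $i$th Hasse derivative of this polynomial has degree exactly $\nu-i$ whenever $\binom\nu i\ne0$ in $\kk$. So there are at most $N+n$ such $i$. Finally, $\nu\le d$. If the characteristic is $0$ or greater than $d$, then all $\nu+1$ binomial coefficients are nonzero.
\end{proof}

In particular, there are finitely many inflection points if and only if $e=\binom{n+1}2N$.

\section{Special cases}\label{sec:special}

We first identify \eqref{eq:main} and \eqref{eq:mp} in the classical settings, and then give examples which show the limits of possible improvement.

\subsection*{Covers of curves}
Let $X=S$ be a curve and $\cD$ the diagonal. Then $N=1$, $\sH=-K_X$ and $\Theta=C\times_XC$. If $f$ has inseparable degree $q$, it is locally given by $h(t^q)$ with $h'\ne0$, and $\theta=h(t_0^q)-h(t_1^q)$. So $e=q$ and $\theta_e=h'(\tau^q)(y_0-y_1)^q$. Formula \eqref{eq:main} becomes
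$$\sum m_p\,p\sim qK_C-f^*K_X,$$
the Riemann-Hurwitz formula for a possibly inseparable cover.

If $f$ is Galois with group $G$, then $\Theta$ is the sum of the graphs of the elements of $G$. Hence $\phi(\lambda)=\sum_\sigma\min\{\lambda,\ord_p(\sigma^*t-t)\}$, summed over the stabilizer of $p$. Thus $w_k(p)$ is the order of the $k$th ramification group $G_k$. In this case \eqref{eq:mp} is Hilbert's formula $m_p=\sum_{k\ge0}(|G_k|-1)$ for the different \cite[IV, \S1]{Se}.

\subsection*{Linear series}
Suppose that $S=\PP^n$ parametrizes a linear series on $C$, with basis $f_0,\dots,f_n$. Then $N=1$ and $\theta=\det(f_i(t_j))$. Indeed, by Lemma \ref{lem:product} the two divisors agree on the generic fiber of each projection $C^{n+1}\to C^n$, and every prime divisor dominates one of these projections. Writing $\partial^{(b)}$ for Hasse derivatives, the Cauchy-Binet formula gives
$$\theta(\tau+y_0,\dots,\tau+y_n)=\sum_{b_0<\dots<b_n}\det\bigl(\partial^{(b_l)}f_i(\tau)\bigr)\det\bigl(y_j^{b_l}\bigr).$$
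Let $\epsilon_0<\dots<\epsilon_n$ be the order sequence. Every sequence with a nonzero term satisfies $b_l\ge\epsilon_l$ for all $l$ \cite[\S1]{SV}. So $e=\sum\epsilon_l$, the morphism $\gamma$ is constant, and $m_p$ is the order of the Wronskian $\det(\partial^{(\epsilon_l)}f_i)$. Thus \eqref{eq:main} is the formula of \cite{La,SV}.

Setting $\tau=0$ shows in the same way that $w_0(p)=\sum j_l(p)$. In characteristic $0$ the Wronskian vanishes to order exactly $\sum(j_l(p)-l)$. So only the first term of \eqref{eq:mp} is nonzero, and it is the Pl\"ucker weight.

\subsection*{Nonlinear families}
In the following examples the characteristic is $0$, $f$ is the identity of $\PP^1$, and $S$ is a subvariety of $|\sO(d)|=\PP^d$. Then $N=\deg S$. If $S$ is a hypersurface, the divisor $W$ of Proposition \ref{prop:compare} is its pullback to $(\PP^1)^d$.

\begin{exmp}\label{ex:cone}
Given $n$ and $N$, let $d=N+n-1$. Let $S$ be the closure of the set of polynomials whose $(n-1)$st derivative is a multiple of $(t-c)^N$ for some $c$. This is a cone over a rational normal curve of degree $N$, with vertex $\PP^{n-2}$. It has dimension $n$ and degree $N$, and it contains every $(t-c)^d$. So $\nu=N+n-1$.
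\end{exmp}

\begin{exmp}\label{ex:invariant}
If $S$ is invariant under $\mathrm{SL}_2$, then $\nu=d$, all $m_p$ vanish, and $\gamma$ is constant because it is invariant under translations. Since $\deg\sH=(n+1)Nd$, formula \eqref{eq:main} gives $e=(n+1)N\nu/2$. For the rational normal curve, and for the invariant quadric when $d$ is even, we also have $\nu=N+n-1$. So the bound
$$e\le (n+1)N(N+n-1)/2$$
is attained when $n=1$, and when $N=2$ and $n$ is odd.
\end{exmp}

\begin{exmp}\label{ex:conics}
Let $d=2$. Let $S$ be a smooth conic meeting the discriminant conic at the point $2p$ with multiplicity $m\in\{2,3,4\}$. The divisors containing $p$ form the common tangent line of the two conics. So in all three cases $n=1$, $N=2$, and the only member through $p$ is $2p$. Nevertheless $m_p=m$, by Proposition \ref{prop:compare}.
\end{exmp}

For the last two examples let $d=3$ and $n=2$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $t_0,t_1,t_2$, and put
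$$q=\sum_{i<j}(t_i-t_j)^2,\qquad \delta=\prod_{i<j}(t_i-t_j)^2 .$$
The ring of symmetric polynomials is $\kk[\sigma_1,q,r]$, where $r$ is a translation-invariant cubic. The polynomial $\delta$ is a linear combination of $q^3$ and $r^2$ with both coefficients nonzero.

\begin{exmp}\label{ex:gamma}
Let $S$ be defined by $q^3+\sigma_1\delta$. This is irreducible, being linear in $\sigma_1$ with coprime coefficients. The leading term of $W$ along $\Delta$ is $q(y)^3+3\tau\delta(y)$. So $\gamma$ is an isomorphism onto a line, and $\sum m_pp$ is not linearly equivalent to $\sH+eK_C$.
\end{exmp}

\begin{exmp}
For linear series, one has $m_p\ge\sum(j_i(p)-\epsilon_i)$, where $\epsilon_i$ is the general value of $j_i$ \cite[\S1]{SV}. Theorem \ref{thm:lower} extends this to all families with finitely many inflection points. Theorem \ref{thm:main}(i) extends the bound given by the term $i=n$ to all families. The full inequality is false in general.

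To see this, let $S$ be defined by $\delta+\sigma_2q^4$. This is irreducible: as a polynomial in $r$, it is a constant times $r^2$ plus a term of odd order in $q$. The leading term of $W$ along $\Delta$ is $\delta(y)$ over $\aff^1$, so $m_0=0$. At $(\tau,\tau,x)$ the equation becomes $16(\tau^2+2\tau x)(\tau-x)^8$. Among $\tau\in\aff^1$, this vanishes identically in $x$ only for $\tau=0$. So the sequence $(j_i)$ is $(0,2,3)$ at the origin and $(0,1,3)$ at a general point.
\end{exmp}

\section{Degenerate morphisms}\label{sec:degenerate}

Finally, we drop the assumption that $f$ is nondegenerate. We suppose only that the divisors $f^*\cD_z$, for those $z$ with $f(C)\not\subseteq\cD_z$, form a family of positive dimension. Let $\Sigma\subseteq C^{(d)}$ be the closure of this family, and let $r=\dim\Sigma$. The family over $\Sigma$ has a member through $r$ general points. So all our results apply to it and the identity map of $C$, with $r$ in place of $n$. Let $m_p$, $e$ and $\gamma$ be the resulting invariants. It remains to express the right side of \eqref{eq:main} in terms of $\cD$.

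Let $\sL$ and $s$ be the pullbacks to $C\times S$ of $\sO(\cD)$ and its section. Let $Z\subsetneq S$ be the closed subscheme over which $s$ vanishes identically. Its ideal is locally generated by the coefficients of $s$, expanded in a $\kk$-basis of the functions on an affine open subset of $C$. Let $\widetilde S$ be the blowup of $Z$, with exceptional divisor $G$. Dividing $s$ by an equation for $G$ gives a section of $\sL(-G)$ which is nonzero on every fiber of $C\times\widetilde S\to\widetilde S$. It defines a surjection $\widetilde S\to\Sigma$.

Let $\kappa$ be the degree of $\ell^{n-r}$ on a general fiber of this surjection. The class $\ell$ is nef by \cite[Proposition 4.10]{OZ}, and it is big because $\ell^n=N>0$. Hence $\kappa>0$.

\begin{prop}
With the above notation, we have
\begin{multline*}
\kappa\Bigl(\sum_pm_p\,p+\gamma^*\sO(1)\Bigr)\\
\sim\mathrm{proj}_{C,*}\Bigl(c_1(\sL(-G))^{r+1}c_1(\sL)^{n-r}\cap[C\times\widetilde S]\Bigr)+\kappa\, eK_C .
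\end{multline*}
\end{prop}

\begin{proof}
The line bundle $\sL(-G)$ is the pullback of the line bundle $\sL_\Sigma$ of the universal divisor on $C\times\Sigma$. The class $c_1(\sL)^{n-r}\cap[C\times\widetilde S]$ pushes forward to $\kappa[C\times\Sigma]$. By the projection formula, the first term on the right is $\kappa$ times the pushforward of $c_1(\sL_\Sigma)^{r+1}\cap[C\times\Sigma]$. By \cite[Proposition 3.5]{OZ}, that pushforward is the class $\sH$ of the family over $\Sigma$. Now apply Theorem \ref{thm:main}.
\end{proof}

Example \ref{ex:invariant} shows that our bound for $e$ is exact for infinitely many pairs $(n,N)$, but we have not determined the exact bound for every pair.

\begin{Q}
In characteristic $0$, what is the largest value of $e$ for given $n$ and $N$?
\end{Q}

\end{document}
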